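\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand\Z{\mathbb{Z}}
\newcommand\cA{\mathcal{A}}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\begin{document}

\title{The square-free Erd\H{o}s--Selfridge problem by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Erd\H{o}s--Selfridge problem asks whether the integers can be covered by finitely many arithmetic progressions whose moduli are distinct, odd and greater than~$1$. Balister, Bollob\'as, Morris, Sahasrabudhe and Tiba showed, with the help of a computer, that this is impossible if the moduli are also square-free. We give a short proof of their theorem in which all of the arithmetic can be done by hand.
\end{abstract}

\maketitle

\section{Introduction}

In 1950, Erd\H{o}s~\cite{E50} introduced \emph{covering systems}: finite families of arithmetic progressions, each of modulus greater than~$1$, that between them contain every integer. Two questions about systems with distinct moduli have shaped the subject. The first, whether the least modulus can be arbitrarily large, was answered in the negative by Hough~\cite{H}, following work of Filaseta, Ford, Konyagin, Pomerance and Yu~\cite{FFKPY}. Hough's argument was later developed by Balister, Bollob\'as, Morris, Sahasrabudhe and Tiba~\cite{DUS} into what is now called the distortion method.

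The second question, the Erd\H{o}s--Selfridge problem, is whether the moduli can all be odd. It remains open, although Hough and Nielsen~\cite{HN} showed that they cannot all be coprime to~$6$. For odd square-free moduli, Simpson and Zeilberger~\cite{SZ} and Guo and Sun~\cite{GS} gave lower bounds on the number of primes that would be needed, and Balister, Bollob\'as, Morris, Sahasrabudhe and Tiba~\cite{SF} then settled this case completely.

\begin{theorem}[\cite{SF}]\label{thm:main}
Every covering system whose moduli are distinct and square-free has an even modulus.
\end{theorem}

The proof in~\cite{SF} rests on three computations: thousands of linear programs for the primes up to~$11$, an optimization at each of some $40{,}000$ grid points for the primes up to~$73$, and a calculation from~\cite{DUS} for the rest. A second proof was found recently by Dai, Li, Li and Yi~\cite{DLLY}, who obtained the stronger result that if the moduli of a covering system are distinct and odd, then their least common multiple is divisible by~$45$. They replace the moment bounds of~\cite{DUS} by a convex comparison with independent random variables, and their proof is also computer-assisted. A convexity argument of the same kind was developed independently by Balister and Walker Mackay~\cite{BW}.

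In this paper we will prove Theorem~\ref{thm:main} using one recursion, a table with thirty non-zero entries, and one integral. The only result that we quote is the following explicit form of Mertens' theorem, see~\cite[(3.30)]{RS}. Here $\gamma$ is Euler's constant, and $p$ always denotes a prime.

\begin{theorem}[Rosser and Schoenfeld, 1962]\label{thm:RS}
For every real\/ $z > 1$,
\[
\prod_{p \le z} \bigg( 1 - \frac{1}{p} \bigg)^{-1} < \, e^\gamma \bigg( \log z + \frac{1}{\log z} \bigg).
\]
\end{theorem}

Two of the ingredients are known. Our weights are the measures of~\cite{DUS}, restricted to the uncovered set, and Lemma~\ref{lem:loads} is a square-free form of the comparison in~\cite[Section~2.2]{DLLY}, for which we give a direct proof of a few lines. What removes the need for a computer is the observation that the recursion in that lemma preserves bounds of the form $C/t$. The saving made at the first few primes is therefore inherited by all later ones, and the total contribution of the primes beyond $23$ can be bounded in closed form. Estimates from~\cite{RS} have been used for such tails before, for example in~\cite{FKK}, where they take over after the first $2.5 \cdot 10^8$ primes.

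We construct the weights in Section~\ref{sec:sieve}, and in Section~\ref{sec:general} we use them to obtain a numerical criterion for a collection of progressions not to cover~$\Z$. In Section~\ref{sec:proof} we verify the criterion, and so prove Theorem~\ref{thm:main}.

\section{The sieve}\label{sec:sieve}

Let $p_1 = 3$, $p_2 = 5, \ldots$ be the odd primes, and set $Q_k := p_1 \cdots p_k$ and $\Omega_k := \Z / Q_k \Z$, so that $\Omega_0$ is a single point. We regard a progression whose modulus divides $Q_k$ as a subset of~$\Omega_k$. Using the Chinese Remainder Theorem, we write the points of $\Omega_k$ as pairs $(x,y)$ with $x \in \Omega_{k-1}$ and $y \in \Z/p_k\Z$, and call those with a given $x$ the \emph{fibre} over~$x$. We also write $s_+ := \max\{s,0\}$.

Fix a finite collection $\cA$ of progressions whose moduli are distinct, odd, square-free and greater than~$1$. Let $\cA_k$ consist of the members of $\cA$ whose modulus divides~$Q_k$, and let $R_k \subseteq \Omega_k$ be the set of points that they leave uncovered. Note that $R_0 = \Omega_0$, and that $\cA_k = \cA$ for large~$k$. It therefore suffices to show that every $R_k$ is non-empty.

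\subsection{Loads}

Given any collection of progressions whose moduli are distinct divisors of~$Q_k$ (now allowing the modulus~$1$), consider the function that counts how many of them contain each point of~$\Omega_k$. We call such a function a \emph{load} on~$\Omega_k$. For $k \ge 1$, a load $N$ splits as
\begin{equation}\label{eq:split}
N(x,y) = N'(x) + M(x,y),
\end{equation}
where $N'$ counts the progressions whose modulus is coprime to~$p_k$, and $M$ counts the others. Clearly $N'$ is a load on~$\Omega_{k-1}$. So is
\begin{equation}\label{eq:project}
N''(x) := \sum_y M(x,y),
\end{equation}
because $b + dp_k\Z$ meets the fibre over $x$ exactly once if $x \equiv b \pmod d$, and misses it otherwise.

\subsection{The weights $w_k$}

Fix real numbers $0 < t_k \le p_k - 1$ for $k \ge 1$, and set
\[
\nu_k := \frac{1}{p_k - t_k} \in (0,1].
\]
For $x \in \Omega_{k-1}$, let $U(x)$ be the set of $y$ such that $(x,y)$ lies in no member of $\cA_k \setminus \cA_{k-1}$. Starting from $w_0 := 1$, define weights $w_k$ on $\Omega_k$ by
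\begin{equation}\label{def:w}
w_k(x,y) :=
\begin{cases}
\min\big\{ \nu_k, \, 1/|U(x)| \big\} \cdot w_{k-1}(x) & \text{if } y \in U(x),\\
0 & \text{otherwise.}
\end{cases}
\end{equation}
Thus the weight of $x$ is shared equally among the surviving points of its fibre, except that no point may receive more than a fraction~$\nu_k$, and any excess is lost. By induction, $w_k$ vanishes outside~$R_k$. It is also immediate that
\begin{equation}\label{eq:caps}
\sum_y w_k(x,y) \le w_{k-1}(x) \qquad \text{and} \qquad w_k(x,y) \le \nu_k \, w_{k-1}(x).
\end{equation}
For a function $f$ on $\Omega_k$, write $W_k[f] := \sum_{\omega \in \Omega_k} w_k(\omega) f(\omega)$. The following lemma bounds the weight lost at step~$k$.

\begin{lemma}\label{lem:loss}
For each\/ $k \ge 1$ there is a load\/ $L$ on\/ $\Omega_{k-1}$ such that
\[
W_{k-1}[1] - W_k[1] \le \nu_k \, W_{k-1}\big[ (L - t_k)_+ \big].
\]
\end{lemma}

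\begin{proof}
Let $N$ be the load given by $\cA_k$, and take $L := N''$, so that $p_k - |U(x)| \le L(x)$. By~\eqref{def:w}, the fraction of $w_{k-1}(x)$ that is lost is
\[
\big( 1 - \nu_k |U(x)| \big)_+ = \nu_k \big( p_k - t_k - |U(x)| \big)_+ \le \nu_k \big( L(x) - t_k \big)_+ .
\]
Now multiply by $w_{k-1}(x)$ and sum over~$x$.
\end{proof}

\section{A general criterion}\label{sec:general}

Define functions $\Phi_k \colon [0,\infty) \to [0,\infty)$ by $\Phi_0(t) := (1-t)_+$ and
\begin{equation}\label{def:Phi}
\Phi_k(t) := (1 - \nu_k) \, \Phi_{k-1}(t) + 2\nu_k \, \Phi_{k-1}(t/2).
\end{equation}
They depend on the numbers $t_k$, but not on~$\cA$. Our aim in this section is the following criterion.

\begin{theorem}\label{thm:general}
If\/ $\sum_{k \ge 1} \nu_k \, \Phi_{k-1}(t_k) < 1$, then\/ $\cA$ does not cover\/~$\Z$.
\end{theorem}

In view of Lemma~\ref{lem:loss}, what we need is a bound on the amount by which a load can exceed a given level.

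\begin{lemma}\label{lem:loads}
If\/ $N$ is a load on\/ $\Omega_k$ and\/ $t \ge 0$, then\/ $W_k\big[ (N - t)_+ \big] \le \Phi_k(t)$.
\end{lemma}

\begin{proof}
We use induction on~$k$. A load on $\Omega_0$ equals $0$ or~$1$, so the case $k = 0$ holds. Let $k \ge 1$, let $N'$, $M$ and $N''$ be as in~\eqref{eq:split} and~\eqref{eq:project}, and fix $x \in \Omega_{k-1}$. The function
\[
g(m) := \big( N'(x) + m - t \big)_+ - \big( N'(x) - t \big)_+
\]
is non-negative and convex on $[0,\infty)$, and $g(0) = 0$. It is therefore superadditive, and so $\sum_y g(M(x,y)) \le g(N''(x))$. Hence, by~\eqref{eq:split} and~\eqref{eq:caps},
\[
\sum_y w_k(x,y) \big( N(x,y) - t \big)_+ \le w_{k-1}(x) \Big( \big( N'(x) - t \big)_+ + \nu_k \, g\big( N''(x) \big) \Big).
\]
Summing over $x$ gives
\[
W_k\big[ (N-t)_+ \big] \le (1 - \nu_k) \, W_{k-1}\big[ (N' - t)_+ \big] + \nu_k \, W_{k-1}\big[ (N' + N'' - t)_+ \big].
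\]
Now $(N' + N'' - t)_+ \le (N' - t/2)_+ + (N'' - t/2)_+$, and both $N'$ and $N''$ are loads on~$\Omega_{k-1}$. By the induction hypothesis and~\eqref{def:Phi}, the right-hand side is at most~$\Phi_k(t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
By Lemmas~\ref{lem:loss} and~\ref{lem:loads}, for every $n$ we have
\[
W_n[1] \ge 1 - \sum_{k=1}^n \nu_k \, \Phi_{k-1}(t_k) > 0.
\]
Since $w_n$ vanishes outside $R_n$, this set is non-empty.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We split the primes at $p_8 = 23$, and choose
\[
(t_1,\ldots,t_8) := (1,1,2,2,4,4,4,4) \qquad \text{and} \qquad t_k := p_k/4 \quad \text{for } k \ge 9.
\]
The large primes are treated first, since they determine what is required of the small ones.

\subsection{The primes greater than 23}

For these primes, a single bound on $\Phi_8$ is enough.

\begin{lemma}\label{lem:large}
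If\/ $t \, \Phi_8(t) \le 7/2$ for all\/ $t \ge 0$, then\/ $\sum_{k \ge 9} \nu_k \, \Phi_{k-1}(t_k) < 0.63$.
\end{lemma}

\begin{proof}
Set $G(z) := \prod_{23 < p \le z} (1 - 1/p)^{-4}$. For $k \ge 9$ we have $\nu_k = 4/(3p_k)$, and hence
\begin{equation}\label{eq:ratio}
1 + 3\nu_k = 1 + \frac{4}{p_k} \le \frac{G(p_k)}{G(p_{k-1})}.
\end{equation}
Multiplying~\eqref{def:Phi} by $t$, we obtain
\[
t \, \Phi_k(t) = (1 - \nu_k) \cdot t \, \Phi_{k-1}(t) + 4\nu_k \cdot (t/2) \, \Phi_{k-1}(t/2).
\]
It follows by induction, using~\eqref{eq:ratio}, that $t \, \Phi_k(t) \le \frac{7}{2} G(p_k)$ for all $k \ge 8$ and $t \ge 0$. Using~\eqref{eq:ratio} again, for $k \ge 9$ we deduce that
\begin{equation}\label{eq:term}
\nu_k \, \Phi_{k-1}(t_k) \le \frac{4}{3p_k} \cdot \frac{14 \, G(p_{k-1})}{p_k} \le \frac{14}{3} \cdot \frac{G(p_k) - G(p_{k-1})}{p_k}.
\end{equation}
Now write $1/p_k = \int_{p_k}^\infty z^{-2} \, dz$, sum over $k$, and substitute $z = 29e^u$. This gives
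\begin{equation}\label{eq:integral}
\sum_{k \ge 9} \nu_k \, \Phi_{k-1}(t_k) \le \frac{14}{3} \int_{29}^\infty \frac{G(z) - 1}{z^2} \, dz = \frac{14}{87} \bigg( \int_0^\infty G(29e^u) \, e^{-u} \, du - 1 \bigg).
\end{equation}

We have $e^\gamma \prod_{p \le 23} (1 - 1/p) < 1.782 \cdot 0.1636 < 0.292$ and $\log 29 + 1/\log 29 < 3.7$. Theorem~\ref{thm:RS} therefore implies that
\[
G(29e^u) \le 0.292^4 \, (u + 3.7)^4 < 0.0073 \, (u + 3.7)^4
\]
for all $u \ge 0$. Since
\[
\int_0^\infty (u + 3.7)^4 e^{-u} \, du = 3.7^4 + 4 \cdot 3.7^3 + 12 \cdot 3.7^2 + 24 \cdot 3.7 + 24 < 668
\]
and $0.0073 \cdot 668 < 4.9$, the right-hand side of~\eqref{eq:integral} is less than $14 \cdot 3.9 / 87 < 0.63$.
\end{proof}

\subsection{The primes up to 23}

It remains to carry out the first eight steps of the recursion.

\begin{lemma}\label{lem:small}
We have\/ $\sum_{k=1}^8 \nu_k \, \Phi_{k-1}(t_k) < 0.36$, and\/ $t \, \Phi_8(t) \le 7/2$ for all\/ $t \ge 0$.
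\end{lemma}

\begin{proof}
By induction from~\eqref{def:Phi}, each $\Phi_k$ is convex, has slope $-1$ on $[0,1]$, and vanishes on $[2^k,\infty)$. The table below gives upper bounds on $1000 \, \Phi_k(t)$. Each row is obtained from the previous one by applying~\eqref{def:Phi} and rounding up, where for $t = 1$ we use $\Phi_{k-1}(1/2) = \Phi_{k-1}(1) + 1/2$. For example, $733 = \lceil (18 \cdot 618 + 2 \cdot 1397)/19 \rceil$.
\[
\begin{array}{cccc|rrrrr}
k & p_k & t_k & 1/\nu_k & t = 1 & t = 2 & t = 4 & t = 8 & t = 16 \\ \hline
0 &    &   &    & \mathbf{0}   & 0            & 0            & 0   & 0  \\
1 & 3  & 1 & 2  & \mathbf{500} & 0            & 0            & 0   & 0  \\
2 & 5  & 1 & 4  & 875          & \mathbf{250} & 0            & 0   & 0  \\
3 & 7  & 2 & 5  & 1250         & \mathbf{550} & 100          & 0   & 0  \\
4 & 11 & 2 & 9  & 1500         & 767          & \mathbf{212} & 23  & 0  \\
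5 & 13 & 4 & 9  & 1778         & 1016         & \mathbf{359} & 68  & 6  \\
6 & 17 & 4 & 13 & 1992         & 1212         & \mathbf{488} & 118 & 16 \\
7 & 19 & 4 & 15 & 2192         & 1397         & \mathbf{618} & 176 & 31 \\
8 & 23 & 4 & 19 & 2360         & 1555         & 733          & 232 & 48
\end{array}
\]
The bold entries give the first claim, since
\[
1000 \sum_{k=1}^8 \nu_k \, \Phi_{k-1}(t_k) \le \frac{500}{4} + \frac{250}{5} + \frac{550}{9} + \frac{212}{9} + \frac{359}{13} + \frac{488}{15} + \frac{618}{19} < 360.
\]

For the second claim we may assume that $t \le 256$, as $\Phi_8$ vanishes from there on. We have $\Phi_8(t) \le a - bt$ on each of the following intervals.
\[
\begin{array}{c|ccccc}
 & [0,2] & [2,4] & [4,8] & [8,16] & [16,256] \\ \hline
a & 3.36 & 2.38 & 1.22 & 0.4  & 0.052 \\
b & 0.9  & 0.41 & 0.12 & 0.02 & 0.0002
\end{array}
\]
Indeed, by convexity it is enough to check the endpoints, using the row $k = 8$ above together with $\Phi_8(0) = \Phi_8(1) + 1$ and $\Phi_8(256) = 0$. In each case $a^2 \le 14b$, and so $t(a - bt) \le a^2/(4b) \le 7/2$.
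\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:large} and~\ref{lem:small}, $\sum_{k \ge 1} \nu_k \, \Phi_{k-1}(t_k) < 0.36 + 0.63 < 1$. By Theorem~\ref{thm:general}, no finite collection of progressions with distinct, odd, square-free moduli greater than $1$ covers~$\Z$.
\end{proof}

\subsection{A remark on prime powers}

The proof of Theorem~\ref{thm:main} is now complete. It is noted at the end of~\cite{SF} that one only needs to exclude moduli divisible by $p^2$ for $p \le 73$, and by~\cite{DLLY} it is in fact enough to do so for $p = 3$. We finish by showing that the numbers above give this statement for $p \le 23$, with no further calculation.

Keep the first eight steps unchanged. For $k \ge 9$ write $p = p_k$, set $Q_k := p^h Q_{k-1}$ for a sufficiently large~$h$, let $y$ range over $\Z/p^h\Z$, and replace $\nu_k$ by $\frac{4}{3} p^{-h}$ in~\eqref{def:w}. Set $C_k := \frac{7}{2} G(p_k)$, and suppose that $W_{k-1}[(N - t)_+] \le C_{k-1}/t$ for all loads $N$ and all $t > 0$, as is the case when $k = 9$. By convexity and scaling, if $N_r$ are loads and $\lambda_r \ge 0$ have sum $\Lambda$, then
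\begin{equation}\label{eq:mix}
W_{k-1}\Big[ \Big( \sum_r \lambda_r N_r - t \Big)_+ \Big] \le \frac{\Lambda^2 C_{k-1}}{t}.
\end{equation}

Given a load $N$ on $\Omega_k$, let $N_r(x)$ count those of its progressions that meet the fibre over $x$ and have modulus exactly divisible by~$p^r$. Then $N_r$ is a load on $\Omega_{k-1}$, and each progression it counts has weight at most $\pi_r w_{k-1}(x)$ in that fibre, where $\pi_0 := 1$ and $\pi_r := \frac{4}{3} p^{-r}$ for $r \ge 1$. Add the progressions that meet the fibre one at a time, in increasing order of~$r$. The $j$th raises $(N - t)_+$ only at its own points, and there by at most $(j - t)_+ - (j - 1 - t)_+$. Summing by parts and applying~\eqref{eq:mix}, we obtain
\[
W_k\big[ (N - t)_+ \big] \le \sum_{r \ge 0} (\pi_r - \pi_{r+1}) \, W_{k-1}\big[ (N_0 + \dots + N_r - t)_+ \big] \le \frac{C_{k-1}}{t} \sum_{r \ge 0} (2r + 1) \pi_r .
\]
With $v := 1/(p-1)$, the last sum is $1 + 4v + \frac{8}{3} v^2 \le (1 + v)^4 = C_k / C_{k-1}$, so the induction continues. Finally, take $N$ to be the load given by~$\cA_k$. As in Lemma~\ref{lem:loss}, the weight lost at step $k$ is at most
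\[
\frac{4}{3} \, W_{k-1}\Big[ \Big( \sum_{r \ge 1} p^{-r} N_r - \frac{1}{4} \Big)_+ \Big] \le \frac{16}{3} \, v^2 C_{k-1} \le \frac{4}{3} \cdot \frac{C_k - C_{k-1}}{p},
\]
by~\eqref{eq:mix} and since $(1+v)^4 - 1 \ge 4v(1+v) = 4pv^2$. This is the bound in~\eqref{eq:term}, so the total weight lost is again less than~$0.99$.

\end{document}
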